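# Krylov spread complexity of the BTZ black hole from quadratic growth to saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late-time Krylov spread complexity $\mathcal K_{\rm S}$ of the thermofield double state for spectra that are unbounded above. For a smooth density of states, we prove that the Krylov index divided by $t^2$ converges, in distribution and in all moments, to the temperature $T$ times the energy above threshold. For the semiclassical BTZ partition function, this gives $\mathcal K_{\rm S}/t^2\to\pi^2c/3\beta^3$ at every finite central charge. We then treat discrete spectra at large central charge, assuming that the levels follow the smooth density on intervals containing exponentially many of them. For a BTZ black hole of mass $M$ and entropy $S$, we find $\mathcal K_{\rm S}\simeq TMt^2\,[1-\log^2(t/\beta)/S^2]$ up to the Heisenberg time $\beta e^{S}$. Growth then continues until $t\sim\beta e^{3S}$ and stops at $\mathcal K_{\rm S}\sim e^{4S}$. For general thermodynamics, the plateau is $e^{2S_{1/3}}$, where $S_q$ is the thermal Rényi entropy. No extended linear regime occurs. The linear growth of the interior is instead matched by the mean square root of the Krylov index.

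## 1 Introduction

The interior of an eternal black hole grows long after its exterior has equilibrated. The Complexity $=$ Volume (CV) proposal attributes this growth to the complexity of the dual state [1]. Krylov spread complexity [2] is an attractive boundary candidate, since it depends only on the Hamiltonian and a seed state. In double-scaled SYK, with the infinite-temperature thermofield double (TFD) as the seed, it reproduces the length of the two-dimensional wormhole [3].

In higher dimensions, the natural seed is the TFD at finite temperature. Bhattacharyya, Pal and Pedraza [4] built its Krylov chain from the semiclassical BTZ partition function and found approximately quadratic growth numerically. They left open the strict asymptotics, the effect of non-perturbative corrections including saturation, and the possibility of a later linear regime. Bhattacharya, Flory, Heller, Rizza and Schuhmann [5] reached a similar picture by Padé continuation. The revised version of their work treats general dimensions with a continuum approximation to the chain, and obtains late-time quadratic growth at leading semiclassical order.

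Sharper results are available for spectra of bounded support. There, late-time growth is linear, with a slope given by a spectral formula [6], and the limiting distribution has been proved for finitely many bands [7]. Saturation has been studied by several routes. Ref. [8] found a plateau of size $e^{O(S)}$ in two-dimensional gravity. Ref. [9] obtained a plateau exponential in the entropy in three dimensions, by combining a complexity kernel with the universal spectral correlator. Lucas and Vikram [10] proved an upper bound on the saturation depth for finite-dimensional systems with an infinite-temperature seed. These results do not give the time dependence for the exact chain of a finite-temperature TFD with a discrete, unbounded spectrum.

In this work, we obtain that time dependence from matching upper and lower bounds. Our first result, Theorem 1, settles the semiclassical problem. It makes the quadratic law of [4,5] an exact statement at finite central charge, fixes the whole Krylov distribution, and covers one-loop corrections.

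Our main result, Theorem 2, follows a discrete spectrum from $t\gg\beta$ through all exponentially long times. For BTZ, with $\theta=\log(t/\beta)/S$, it reads

$$
\mathcal K_{\rm S}(t)=\begin{cases}
TMt^2\,(1-\theta^2)\,(1+o(1)), & \theta<1,\\[1mm]
\exp\big\{S\,[\,4-\tfrac12(3-\theta)^2+o(1)]\big\}, & 1\le\theta\le3,\\[1mm]
\exp\{S\,[\,4+o(1)]\}, & \theta>3,\ \text{at typical times}.
\end{cases}\tag{1.1}
$$

The theorem rests on explicit assumptions about level counting, stated in Sec. 4.1. It requires neither an ensemble average nor random-matrix statistics. We do not derive these assumptions for a specific CFT.

Several ingredients come from earlier work. The formulation in terms of polynomial approximation appears in [7,11], and [7] also uses interpolation at isolated levels. The retreat of Krylov polynomials from sparse parts of a spectrum is the mechanism identified in [10]. The time-dependent energy at which the level spacing equals $1/t$ also controls the JT interior volume [12]. Two estimates in Appendix B adapt the weighted Bernstein–Walsh inequality [13] and the Coppersmith–Rivlin inequality [14], and we prove both in the form needed.

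Sec. 2 states the two bounds. Sec. 3 applies them to semiclassical partition functions, and Sec. 4 to discrete spectra. We conclude in Sec. 5. The bounds are derived in Appendices A and B.

## 2 Krylov dynamics and polynomial approximation

### 2.1 Preliminaries

We place the zero of energy at the black hole threshold and denote the ground state energy by $E_0\le0$. Define

$$
x=\beta(E-E_0)\ge0,\qquad x_{\rm th}=-\beta E_0,\qquad \tau=t/\beta,\qquad T=1/\beta .
$$

Let $\nu$ be the density of states, viewed as a measure in $x$. It may be smooth or a sum over levels. The energy distribution of the TFD is

$$
d\mu=\frac{e^{-x}\,d\nu}{\mathcal Z(1)},\qquad \mathcal Z(b)=\int e^{-bx}\,d\nu .\tag{2.1}
$$

We assume $\mathcal Z(b)<\infty$ for every $b>0$, and write $\langle\cdot\rangle$ for averages over $\mu$.

The Krylov vectors are the orthonormal polynomials of $\mu$. They are complete in $L^2(\mu)$ because $\mu$ has a finite exponential moment. Up to a phase, the evolved state is the function $f(x)=e^{-i\tau x}$, and the Krylov amplitudes $\psi_k(t)$ are its expansion coefficients. The probability of reaching a depth $n>0$, which need not be an integer, is therefore

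$$
\mathcal T(n)\equiv\sum_{k\ge n}|\psi_k|^2=\min_{\deg P<n}\|f-P\|_\mu^2 .\tag{2.2}
$$

We consider all positive moments,

$$
\mathcal K^{(r)}(t)=\sum_k k^r|\psi_k|^2=\int_0^\infty\mathcal T(n)\,d(n^r),\qquad \mathcal K_{\rm S}=\mathcal K^{(1)} .\tag{2.3}
$$

### 2.2 Bounds on the Krylov distribution

A heuristic picture explains the form of the bounds. A polynomial of degree $n$ that is controlled by the weight $e^{-x}$ on $[x_*,\infty)$ oscillates with local frequency at most $\sqrt{n/(x-x_*)}$. It can thus follow $f$ only where $n>\tau^2(x-x_*)$. A sparse set of levels below $x_*$ can be fitted separately at little cost.

The upper bound holds for any spectrum and involves no limit.

**Proposition 1.** *Let $\tau,a\ge1$, $0<\epsilon\le\frac14$, $X>0$ and $X'=(1+4\epsilon)X$. Suppose that the support of $\nu$ has $m<\infty$ points below $x_*\ge0$. Then*

$$
\mathcal T(n)\le\mu(x>X)+2\Big(\frac{3\tau}{\epsilon}\Big)^{m+2}\sqrt{\frac{\mathcal Z(\epsilon)}{\mathcal Z(1)}}\;e^{-\epsilon^2aX/3}\tag{2.4}
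$$

*whenever*

$$
n\ge m+\frac{\max\{(\tau+3a)^2(X'-x_*),\ 9a^2X'\}}{1-2\epsilon}.\tag{2.5}
$$

For asymptotic statements, we consider a sequence of systems with a scale $N\ge1$, which may stay fixed or diverge. We require $\log[\mathcal Z(b)/\mathcal Z(1)]=O(N)$ for each fixed $b\in(0,1)$. Markov's inequality then gives

$$
\mu(x>X)\le e^{O(N)-X/2},\tag{2.6}
$$

so all moments of $x/N$ are bounded.

Suppose that $\tau\to\infty$ and $m\log\tau=o(N\tau)$. Fix $\epsilon$ and take $a=\epsilon\tau$. The prefactor of the exponential in (2.4) is then $e^{o(N\tau)}$. Hence, eventually and for all $X\ge\epsilon N$,

$$
\mathcal T(\bar n(X))\le\mu(x>X)+e^{-\epsilon^3\tau X/4},\qquad \bar n(X)=\tau^2\big[(X-x_*)_++C\epsilon X\big],\tag{2.7}
$$

where $C$ is an absolute constant and $y_+=\max(y,0)$. Inserting this in (2.3) gives $\mathcal K^{(r)}\le\langle\bar n(\max\{x,\epsilon N\})^r\rangle+o(1)$. Since $\epsilon$ is arbitrary,

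$$
\mathcal K^{(r)}\le\tau^{2r}\big[\langle(x-x_*)_+^r\rangle+o(N^r)\big].\tag{2.8}
$$

A lower bound requires enough levels. Let $\omega\to\infty$ and $\omega\delta\to0$ along the sequence, and fix $u_*\ge0$. We impose two conditions on intervals $I$ of length $\delta$:

- **(D1)** Uniformly for $I\subset[Nu_*,\infty)$, one has $\nu(I)\ge\mathcal Z(1)\,e^{-o(N\omega)}$.
- **(D2)** There is a positive function $\rho$ with $\nu(I)=(1+o(1))\int_I\rho$, $(\log\rho)'=O(1)$ and $(\log\rho)''=O(1/N)$, uniformly on each window $[Nu,Nu']$ with $u>u_*$.

The bound on the second derivative may be read as a Lipschitz bound on the first.

**Proposition 2.** *Assume (D1) and (D2). Fix $\alpha>0$ and $W=[Nu_1,Nu_2]$ with $u_*+\alpha<u_1<u_2$.*

*(i) At time $\tau=\omega$,*

$$
\mathcal T(\alpha N\omega^2)\ge(1-o(1))\,\mu(W).\tag{2.9}
$$

*(ii) Suppose that (D2) also holds at a scale $\delta'=o(\delta)$, and that $\tau_0\delta'\to\infty$. Then (2.9) holds for all $\tau\in[0,\tau_0]$ outside a set of length $o(\tau_0)$.*

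The error in (2.9) is relative, so the bound remains useful when $\mu(W)$ is exponentially small. This is what gives access to times beyond the Heisenberg time.

## 3 Spread complexity from semiclassical partition functions

### 3.1 The late-time distribution

We first hold the system fixed and send $t\to\infty$.

**Theorem 1.** *Let the spectrum consist of finitely many levels at $E\le0$ and a continuum on $E>0$. Suppose that the density of the continuum is positive, has a locally Lipschitz derivative, and is bounded away from zero at large $E$. Then the Krylov index divided by $t^2$ converges in distribution to $TE_+$, with $E$ thermally distributed. Moreover, for every $r>0$,*

$$
\lim_{t\to\infty}\frac{\mathcal K^{(r)}(t)}{t^{2r}}=\big\langle(TE_+)^r\big\rangle .\tag{3.1}
$$

*Proof.* Take $N=1$, $\omega=\tau$ and $\delta=\tau^{-2}$. Conditions (D1) and (D2) hold for every $u_*>x_{\rm th}$. Apply Proposition 2(i), and then let $u_*\downarrow x_{\rm th}$, $u_1\downarrow x_{\rm th}+\alpha$ and $u_2\to\infty$. This gives

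$$
\liminf\mathcal T(\alpha\tau^2)\ge\mu(x>x_{\rm th}+\alpha).
$$

Eq. (2.7), with $x_*=x_{\rm th}$ and $\epsilon\to0$, gives $\limsup\mathcal T(\alpha\tau^2)\le\mu(x\ge x_{\rm th}+\alpha)$. The two bounds agree for every $\alpha>0$, which proves convergence in distribution. Fatou's lemma applied to (2.3) gives the lower bound in (3.1), and (2.8) gives the upper bound. $\square$

### 3.2 Computation for BTZ

The saddle used in [4] is $Z=e^\lambda$, with $\lambda=\pi^2c/3\beta$. Expanding the exponential and inverting the Laplace transform term by term, we find

$$
\mu=\sum_{j\ge0}e^{-\lambda}\frac{\lambda^j}{j!}\,\mu_j,\qquad d\mu_j=\frac{x^{j-1}e^{-x}}{\Gamma(j)}\,dx,\tag{3.2}
$$

where $\mu_0$ is a point mass at $x=0$. The mean is $\lambda=\beta M$ and the variance is $2\lambda$. Theorem 1 applies at every $c>0$ and yields

$$
\lim_{t\to\infty}\frac{\mathcal K_{\rm S}}{t^2}=TM=\frac{\pi^2c}{3\beta^3},\qquad \lim_{t\to\infty}\frac{\operatorname{Var}[n]}{\mathcal K_{\rm S}^2}=\frac2\lambda .\tag{3.3}
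$$

The late-time coefficient is exactly half of the early-time one. The effective representation parameter of [4], $k_{\rm eff}=\mathcal K_{\rm S}^2/[2(\operatorname{Var}[n]-\mathcal K_{\rm S})]$, starts at $2\lambda/3$ and tends to $\lambda/4$.

The asymptote is also a lower bound at all times. By (2.2), $\mathcal T(n)$ is a minimum of linear functionals of $\mu$, so $\mathcal K_{\rm S}$ is concave in $\mu$. For $\mu_j$, the Krylov index is the Laguerre operator $-x\partial_x^2-(j-x)\partial_x$, whose expectation value is $\int x|f'|^2d\mu_j=j\tau^2$. Averaging over $j$, and using (2.8) with $N=\lambda$, we obtain

$$
TMt^2\le\mathcal K_{\rm S}(t)\le TMt^2\,(1+o(1)).\tag{3.4}
$$

The left inequality holds for every $t$. The error on the right vanishes as $\tau\to\infty$ uniformly in $\lambda\ge1$, because (2.8) holds along any sequence. The late-time coefficient is therefore the same whichever of $c$ and $t$ is taken large first. Eq. (3.4) also holds for planar black holes with $\log Z\propto\beta^{1-d}$, upon setting $\lambda=\log Z$ and replacing $\mu_j$ by $\mu_{j(d-1)}$.

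Boundary gravitons can be included exactly. The full modular transform of the vacuum character is

$$
Z=\frac{2\pi\,e^{\beta/12}}{\prod_{k\ge1}(1-e^{-k\beta})^2}\;\frac{e^{A_0/\beta}-2e^{A_1/\beta}+e^{A_2/\beta}}{\beta},\qquad A_j=\frac{\pi^2}{3}(c-1-12j).
$$

The last fraction is the Laplace transform of $\sum_{k\ge2}(A_0^k-2A_1^k+A_2^k)E^k/(k!)^2$, whose coefficients are positive for $c>13$. The prefactor moves the threshold to $-1/12$ and adds shifted copies of this density, each starting quadratically. Theorem 1 then gives $\mathcal K_{\rm S}/t^2\to T\,(-\partial_\beta\log Z+\tfrac1{12})$.

## 4 Spread complexity for a discrete spectrum

### 4.1 Preliminaries

We now consider systems with discrete spectra, with $N\to\infty$ at fixed $\beta$ and $x_{\rm th}=Nu_0$. The measure $\nu$ counts levels with multiplicity. We make two assumptions.

**(H1) Thermodynamics.** For each $b>0$, $\log\mathcal Z(b)=O(N)$. For each $u\ge0$, $N^{-1}\log\nu([0,Nu])\to s(u)$. The function $s$ is continuous and vanishes on $[0,u_0]$. On $[u_0,\infty)$ it is increasing, unbounded, strictly concave and sublinear. The maximum $\phi$ of $s(u)-u$ is positive, so that the black hole dominates the ensemble. We denote its location by $\bar u$.

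**(H2) Local level counting.** There are smooth densities $\rho_N$ with $N^{-1}\log\rho_N(Nu)\to s(u)$, $(\log\rho_N)'=O(1)$ and $(\log\rho_N)''=O(1/N)$, locally uniformly in $u>u_0$. Whenever $0<v<s(u)$ and $N$ is large, every interval $I\subset[Nu,\infty)$ of length $e^{-vN}$ contains a level. Within each window $[Nu,Nu']$, such intervals satisfy $\nu(I)=(1+o(1))\int_I\rho_N$ uniformly.

For BTZ with Cardy growth above threshold,

$$
N=c,\qquad u_0=\frac{\beta}{12},\qquad s(u)=2\pi\sqrt{\frac{(u-u_0)_+}{3\beta}},\tag{4.1}
$$

and $\phi>0$ is the Hawking–Page condition $\beta<2\pi$.

Assumption (H2) constrains only intervals whose expected number of levels is exponentially large. It holds for a rigid spectrum placed at the quantiles of the Cardy density. It also holds almost surely for Poisson levels with that density, since the probability of a fixed relative deviation in such an interval is doubly exponentially small. Degeneracies of size $e^{o(N)}$, such as those of Virasoro descendants at energies of order $c$, are allowed.

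Define

$$
\Phi_r(u)=(1+2r)\,s(u)-u-\phi,\tag{4.2}
$$

and let $u^{(r)}\ge\bar u$ be its unique maximizer. By Laplace's method, (H1) implies that $x/N\to\bar u$ in probability. It also implies, for $\bar u\le u<u'\le\infty$,

$$
\mu([Nu,Nu'])=e^{N\Phi_0(u)+o(N)}.\tag{4.3}
$$

The mass and entropy of the black hole are $M=N(\bar u-u_0)/\beta$ and $S=Ns(\bar u)$.

### 4.2 Computation of spread complexity

Let $\tau\to\infty$ with $N^{-1}\log\tau\to\sigma\in[0,\infty)$. Define $u_\sigma\ge u_0$ and the associated energy by

$$
s(u_\sigma)=\sigma,\qquad E_*=N(u_\sigma-u_0)/\beta .\tag{4.4}
$$

To exponential accuracy, $E_*$ is the energy at which the level spacing equals $1/t$.

When $\sigma=0$, we also require $m_0\log\tau=o(N\tau)$, where $m_0$ is the number of distinct levels below threshold. If only vacuum descendants lie there, then $m_0\le c/12+1$, and the requirement holds however slowly $\tau$ diverges.

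**Theorem 2.** *Under these assumptions, the following holds for every $r>0$.*

*(a) If $\sigma<s(\bar u)$, then*

$$
\mathcal K^{(r)}=\big[T(M-E_*)\,t^2\big]^r\,(1+o(1)).\tag{4.5}
$$

*(b) If $s(\bar u)\le\sigma\le s(u^{(r)})$, then*

$$
\log\mathcal K^{(r)}=N\Phi_r(u_\sigma)+o(N).\tag{4.6}
$$

*(c) If $\sigma>s(u^{(r)})$, then*

$$
\log\mathcal K^{(r)}\le N\Phi_r(u^{(r)})+o(N),\tag{4.7}
$$

*with equality for all but a vanishing fraction of the times in $[\tau,2\tau]$.*

*Proof of (a).* If $\sigma>0$, take $x_*=Nu_*$ with $u_*<u_\sigma$. Then $m\le e^{Ns(u_*)+o(N)}$, so $m\log\tau=o(N\tau)$. If $\sigma=0$, take $u_*=u_0$. In either case, (2.8) gives

$$
\mathcal K^{(r)}\le(N\tau^2)^r\,[(\bar u-u_*)^r+o(1)].
$$

For the lower bound, take instead $u_\sigma<u_*<\bar u$. Set $\omega=\tau$ and $\delta=e^{-vN}$, with $\sigma<v<s(u_*)$. Condition (D2) follows from (H2). So does (D1), because $\nu(I)\ge1$ and $\mathcal Z(1)=e^{O(N)}$. For any $\alpha<\bar u-u_*$, we can choose $u_1<\bar u<u_2$ in Proposition 2(i), and obtain $\mathcal T(\alpha N\tau^2)\to1$. Since $\mathcal K^{(r)}\ge n^r\mathcal T(n)$, letting $u_*\to u_\sigma$ in both bounds proves (4.5).

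*Upper bounds in (b) and (c).* Let $u\ge\bar u$ and $v>s(u)$. Choose $\epsilon$ and $v'$ such that $s((1+4\epsilon)u)<v'<v$. Apply Proposition 1 with $X=Nu$, $x_*=X'$ and $a=e^{v'N}$. Since $\log\tau=O(N)$, we have $m\log\tau=o(a)$, and the error in (2.4) is doubly exponentially small. Condition (2.5) holds for $n=e^{2vN}$. Thus

$$
\mathcal T(e^{2vN})\le e^{N\Phi_0(u)+o(N)}.\tag{4.8}
$$

Fix $\eta>0$. By (2.6) and (2.7) with $x_*=0$, depths larger than $e^{2(\sigma+\eta)N}$ contribute $o(1)$ to (2.3). Divide $[\bar u,u_\sigma]$ at finitely many points $\bar u=w_0\le\dots\le w_k=u_\sigma$, so that $s$ increases by at most $\eta$ in each step. With $n_i=e^{2N(s(w_i)+\eta)}$, Eq. (4.8) gives

$$
\mathcal K^{(r)}\le n_0^r+\sum_{i<k}n_{i+1}^r\,\mathcal T(n_i)+o(1)\le\exp\Big\{N\Big[\max_{[\bar u,u_\sigma]}\Phi_r+4r\eta+o(1)\Big]\Big\}.
$$

By concavity, the maximum lies at $u_\sigma$ in case (b) and at $u^{(r)}$ in case (c).

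*Lower bounds in (b) and (c).* Let $\hat u=\min\{u_\sigma,u^{(r)}\}$. Set $u_*=\hat u+\eta$, $\alpha=\eta$, $u_1=\hat u+3\eta$ and $u_2=u_1+1$.

In case (b), use Proposition 2(i) with $\omega=\tau$ and $\delta$ chosen as in (a). In case (c), use Proposition 2(ii) with $\tau_0=2\tau$ and

$$
\omega=e^{Ns(\hat u)},\qquad\delta=e^{-vN},\qquad\delta'=e^{-v'N},\qquad s(\hat u)<v<v'<\min\{\sigma,s(u_*)\}.
$$

At the times specified in each case, (4.3) gives

$$
\mathcal K^{(r)}\ge(1-o(1))(\eta N\omega^2)^r\mu(W)=\exp\big\{N[\,2r\,s(\hat u)+\Phi_0(\hat u+3\eta)+o(1)]\big\}.
$$

Letting $\eta\to0$ sufficiently slowly completes the proof. $\square$

Some restriction to typical times is natural in (c), since (H2) does not exclude recurrences.

The plateau has a simple thermodynamic form. Let $S_q=(1-q)^{-1}\log[Z(q\beta)/Z(\beta)^q]$ be the Rényi entropy of the thermal state. Laplace's method gives $N\Phi_r(u^{(r)})=2r\,S_{1/(1+2r)}+o(N)$. In particular, up to factors $e^{o(N)}$,

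$$
\mathcal K_{\rm S}^{\rm plateau}=\frac{Z(\beta/3)^3}{Z(\beta)}=e^{2S_{1/3}},\qquad t_{\rm sat}=\beta\,e^{S(\beta/3)},\tag{4.9}
$$

where $S(\beta/3)$ is the thermal entropy at temperature $3T$.

The proof shows where the factor of three comes from. The component at energy $E$ moves as $t^2$ until its own Heisenberg time, and so stops at depth $e^{2S(E)}$. Its thermal weight is $e^{S(E)-\beta E}/Z$. The product is largest at the energy of a black hole three times hotter than the original one.

The harmonic oscillator provides an exactly solvable check of the squared depth. For level spacing $\Delta$, one has $\mathcal K_{\rm S}=\sin^2(\Delta t/2)/\sinh^2(\beta\Delta/2)$ [2]. When $\beta\Delta\ll1$, this grows as $T\langle E\rangle t^2$ and peaks at $4/(\beta\Delta)^2$, which scales as the square of the number of thermally occupied levels.

### 4.3 Comparison with the growth of the BTZ interior

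For BTZ, (4.1) gives $\beta M=S/2$ and $E_*=M\theta^2$, with $\theta=\log(t/\beta)/S$. Therefore

$$
N\Phi_r(u_\sigma)=S\Big[(1+2r)\,\theta-\frac{\theta^2+1}{2}\Big],\tag{4.10}
$$

which is maximal at $\theta=1+2r$. Setting $r=1$ yields (1.1). For an entropy $S(E)\propto E^{(d-1)/d}$, the same steps give $E_*=M\theta^{d/(d-1)}$, saturation at $\theta=3^{d-1}$, and a plateau $\exp[(3^d-1)S/d]$.

Eq. (1.1) shows that discreteness changes the leading coefficient well before the Heisenberg time. At $t=\beta e^{S/2}$, for example, the complexity is three quarters of its semiclassical value. The levels responsible have an exponentially small thermal weight.

It also answers the question of a later linear regime. The slope of the limiting curve of $\log\mathcal K_{\rm S}$ against $\log t$ is $2$ for $\theta<1$, then $3-\theta$, and finally $0$. It equals one only at the single point $\theta=2$.

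The TFD chain nevertheless contains a linearly growing observable. For $t\gg\beta$ and $\log(t/\beta)\ll S$, Theorem 2(a) gives $\mathcal K^{(1/2)}\simeq\sqrt{TM}\,t$. The maximal BTZ volume obeys $V/G\ell\simeq8\pi Mt$ at late times [15], where $\ell$ is the AdS radius and $t=t_L+t_R$. Hence, in this regime,

$$
\frac{V}{G\ell}\simeq8\pi\sqrt{\frac S2}\;\sum_n\sqrt n\,|\psi_n(t)|^2 .\tag{4.11}
$$

The normalization here is fixed by comparing the two slopes, and is not derived from a bulk dictionary. The exponent is not adjustable, since $r=1/2$ is the only moment that grows linearly. By (4.10), this moment saturates at $t\sim\beta e^{2S}$, at the value $e^{S_{1/2}}\sim e^{3S/2}$.

## 5 Conclusions and outlook

We studied the spread complexity of the finite-temperature TFD through the approximation of $e^{-iEt}$ by polynomials. This made it possible to reach exponentially large depths without computing Lanczos coefficients.

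**Summary of results.** For a smooth density of states, the component at energy $E$ above threshold lies at depth $TEt^2$ at late times. For the semiclassical BTZ partition function, this proves the quadratic growth indicated in [4,5] at every finite central charge, and fixes its coefficient and fluctuations.

For discrete spectra obeying (H1) and (H2), the effective threshold rises with time. We obtained the leading coefficient before the Heisenberg time, the growth exponent after it, and the time and height of saturation. The plateau is $e^{2S_{1/3}}$, or $e^{4S}$ for BTZ. It is dominated by rare high-energy components, so for this exact chain it does not count the $e^S$ microstates of the original black hole.

These results also bear on the contrast between operator and state complexity drawn in [4]. The operator calculation there uses a spectral measure of bounded support, for which linear growth holds under general conditions [6,7]. The canonical TFD is supported on a half-line with an exponential weight, and this is what produces the quadratic law.

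**Future directions.**

- ***Level counting in holographic CFTs:*** Assumption (H2) concerns exponentially small energy windows. Establishing it, together with (H1), in a family of CFTs would make (1.1) unconditional for that family.
- ***Level statistics:*** Rigid and Poisson spectra give the same answer at our accuracy. Any signature of chaos must lie in the corrections, including the factors $e^{o(N)}$ that we have not determined.
- ***A bulk meaning for $\sqrt n$:*** Our results give $\mathcal K^{(1/2)}\simeq\sqrt{TM}\,t\,\sqrt{1-\theta^2}$ before the Heisenberg time. A non-perturbative calculation of the interior volume could test whether (4.11) survives beyond the semiclassical regime.

## A Derivation of the upper bound

We prove Proposition 1 by constructing a trial polynomial for (2.2). Set $b=1-2\epsilon$ and $J=\lceil(1+\epsilon)aX\rceil$.

**A smooth cutoff.** Define

$$
\chi(x)=e^{-ax}\sum_{j<J}\frac{(ax)^j}{j!}=\oint_{|\zeta|=1-\epsilon}\frac{d\zeta}{2\pi i}\,\frac{e^{-a(1-\zeta)x}}{\zeta^J(1-\zeta)} .\tag{A.1}
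$$

This is the probability that a Poisson variable of mean $ax$ is smaller than $J$. Thus $0\le\chi\le1$, and the Chernoff bound gives $1-\chi\le e^{-\epsilon^2aX/3}$ on $[0,X]$. Consequently,

$$
\|(1-\chi)f\|_\mu\le\sqrt{\mu(x>X)}+e^{-\epsilon^2aX/3}.\tag{A.2}
$$

Since $-\log(1-\epsilon)\le\epsilon(1+\epsilon)$, the measure multiplying the exponential in (A.1) has total variation at most

$$
\epsilon^{-1}(1-\epsilon)^{1-J}\le\epsilon^{-1}e^{\epsilon a(1+3\epsilon)X}.\tag{A.3}
$$

**Laguerre truncation.** For $\operatorname{Re}\kappa>0$ and $\xi\ge0$, the Laguerre generating function reads

$$
e^{-\kappa\xi}=(1-z)\sum_{k\ge0}z^kL_k(b\xi),\qquad z=\frac{\kappa}{b+\kappa}.
$$

We use the standard bound $|L_k(y)|\le e^{y/2}$ for $y\ge0$, together with $1-|z|^2\ge2b\operatorname{Re}\kappa/|b+\kappa|^2$. Keeping only the terms with $k<l$ leaves an error of at most

$$
\frac{|1-z|}{1-|z|}\,|z|^l\,e^{b\xi/2}\le\frac{|b+\kappa|}{\operatorname{Re}\kappa}\exp\Big(-\frac{b\,l\operatorname{Re}\kappa}{|b+\kappa|^2}\Big)\,e^{b\xi/2}.\tag{A.4}
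$$

Take $\xi=x-x_*$ and $\kappa=a(1-\zeta)+i\tau'$, with $0\le\tau'\le\tau$. Then $\operatorname{Re}\kappa\ge\epsilon a$, $|b+\kappa|\le\tau+3a$ and $|e^{-\kappa x_*}|\le e^{-\epsilon ax_*}$. We truncate at $l_1=(\tau+3a)^2(X'-x_*)_+/b$ and integrate over $\zeta$ using (A.3). This produces a polynomial $P_{\tau'}$ of degree less than $l_1$, equal to zero if $l_1=0$, with

$$
|\chi(x)e^{-i\tau'x}-P_{\tau'}(x)|\le\frac{4\tau}{\epsilon^2}\,e^{-\epsilon^2aX}e^{bx/2},\qquad x\ge x_* .\tag{A.5}
$$

Repeat the construction with $\tau'=0$ and $x_*$ replaced by $0$, in which case $|b+\kappa|\le3a$. This gives a polynomial $\tilde\chi$ of degree less than $l_0=9a^2X'/b$. It approximates $\chi$ with the error bound (A.5) on all of $x\ge0$.

**The low-lying levels.** Let $x_1,\dots,x_m$ be the levels below $x_*$, and let $Q=\prod_i(x-x_i)$. Newton interpolation gives $f=L+Qg$. Here $L$ interpolates $f$ at these levels, and $g(x)=f[x_1,\dots,x_m,x]$ is a divided difference.

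The Hermite–Genocchi formula writes a divided difference of order $j$ as an integral of $f^{(j)}$ over a simplex of volume $1/j!$. Hence the $j$-th Newton coefficient of $L$ has modulus at most $\tau^j/j!$, whatever the level spacings. It also follows that

$$
g(x)=\int_0^\tau e^{-i\tau'x}\,d\varrho(\tau'),
$$

where $\varrho$ has total variation $\|\varrho\|\le\tau^m/m!$. For $x\ge x_*$, we therefore have

$$
|L(x)|+\|\varrho\|\,|Q(x)|\le\sum_{j\le m}\frac{(\tau x)^j}{j!}\le\Big(\frac{2\tau}{\epsilon}\Big)^me^{\epsilon x/2}.\tag{A.6}
$$

Our trial polynomial is

$$
P=L\tilde\chi+Q\int P_{\tau'}\,d\varrho(\tau').
$$

Its degree is less than $m+\max\{l_0,l_1\}$, which is the right side of (2.5). At each $x_i$, we have $Q=0$ and $|L|=1$, so $|\chi f-P|=|\chi-\tilde\chi|$. For $x\ge x_*$, we use (A.5) and (A.6). On the whole support of $\mu$, it follows that

$$
|\chi f-P|\le\frac{4\tau}{\epsilon^2}\Big(\frac{2\tau}{\epsilon}\Big)^me^{-\epsilon^2aX}\,e^{(1-\epsilon)x/2}.
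$$

The last factor has squared norm $\mathcal Z(\epsilon)/\mathcal Z(1)\ge1$. Together with (A.2), this shows that $\sqrt{\mathcal T(n)}-\sqrt{\mu(x>X)}$ is at most half of the last term in (2.4). Both square roots are at most one, so (2.4) follows. $\square$

## B Derivation of the lower bound

We now prove Proposition 2. Put $x_*=Nu_*$ and $n=\alpha N\omega^2$. Let $P$ be any polynomial with $\deg P<n$ and $\|P\|_\mu\le1$. The minimizer in (2.2) is of this type, since it is a projection of $f$. All estimates below are uniform in $P$. Norms without a subscript are those of $L^2(\mathbb R,dx)$.

**Growth in the complex plane.** Let $\Lambda=\sup_{x\ge x_*}|P(x)|e^{-(x-x_*)/2}$. We claim that, for all complex $y$,

$$
|P(x_*+y^2)|\le\Lambda\exp\Big(2\sqrt n\,|\operatorname{Im}y|+\tfrac12(\operatorname{Re}y)^2\Big).\tag{B.1}
$$

We may assume $P\ne0$. Write $y=\sqrt n\,(\zeta+\zeta^{-1})$, with $\zeta=e^{p+i\varphi}$ and $p\ge0$. The function

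$$
\log|P/\Lambda|-2n\log|\zeta|-n\,(1+\operatorname{Re}\zeta^{-2})
$$

is subharmonic and bounded above on $|\zeta|>1$, and nonpositive on $|\zeta|=1$. By the maximum principle, it is nonpositive throughout. Since $|\sin\varphi|\ge\sin^2\varphi$, it remains to check that

$$
2p+1+e^{-2p}\cos2\varphi\le4\sinh p\,\sin^2\varphi+2\cosh^2p\,\cos^2\varphi .
$$

Both sides are affine in $\sin^2\varphi$. At the endpoints, the inequality reduces to $2p\le\sinh2p$ and $2p+1-e^{-2p}\le4\sinh p$, both of which hold. This proves (B.1).

**Control between the levels.** By (D1) and $\|P\|_\mu\le1$, each interval of length $\delta$ above $x_*$ contains a point where $|P(x)|\le\Lambda_0e^{(x-x_*)/2}$, with $\Lambda_0=e^{o(N\omega)}$. Let the supremum $\Lambda$ be attained at $\hat x$. Set $j=\lceil160n\delta\rceil$, and choose such points

$$
\xi_i\in[\hat x+(2i-1)\delta,\ \hat x+2i\delta],\qquad i=1,\dots,j .
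$$

They obey $|\xi_i-\xi_l|\ge|i-l|\delta$. The $i$-th Lagrange basis polynomial therefore has modulus at most $2^{j-1}\binom ji$ at $\hat x$, and these moduli sum to at most $4^j$.

The interpolation error at $\hat x$ is

$$
\oint\frac{dz}{2\pi i}\,\frac{P(z)}{z-\hat x}\prod_i\frac{\hat x-\xi_i}{z-\xi_i},
$$

which we evaluate on the circle $|z-\hat x|=R=10j\delta$. There, the product has modulus at most $4^{-j}$. Writing $z=x_*+y^2$, we also have $(\operatorname{Im}y)^2\le R$ and $(\operatorname{Re}y)^2\le\hat x-x_*+R$. Eq. (B.1) now gives

$$
\Lambda\le4^je^{j\delta}\Lambda_0+4^{-j}e^{2\sqrt{nR}+R/2}\Lambda .
$$

Our choice of $j$ ensures $2\sqrt{nR}\le j/2$. For $\delta\le1/50$, the coefficient of $\Lambda$ on the right is thus less than $1/2$. Since $n\delta=\alpha N\omega\cdot\omega\delta=o(N\omega)$, we conclude that

$$
\Lambda\le2\cdot5^j\Lambda_0=e^{o(N\omega)}.\tag{B.2}
$$

**Local frequency content.** Fix $\epsilon>0$ with $u_1-3\epsilon>u_*+\alpha$. Define $\eta\in(0,\frac12)$ by $(1-2\eta)^2=\alpha/(u_1-3\epsilon-u_*)$. For $x_0$ within a distance $\epsilon N$ of $W$, set

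$$
\gamma(x)=\Big(\frac{2A}{\pi}\Big)^{1/4}e^{-A(x-x_0)^2},\qquad G=P\gamma,\qquad A=\frac{D\omega}{N},\qquad h=\frac{\eta N}{2D}.
$$

Here $D\ge1$ is a constant to be fixed. Note that $\|\gamma\|=1$ and $Ah^2=\eta\omega h/2$. We estimate $G$ at $z=x+ih'=x_*+y^2$, with $|h'|\le h$, uniformly in $x_0$.

If $|x-x_0|\le\epsilon N$, then $|\operatorname{Im}y|\le h/(2\sqrt{x-x_*})$. Eqs. (B.1) and (B.2) give

$$
|P(z)|\le e^{(1-2\eta)\omega h+o(N\omega)}.
$$

If $|x-x_0|\ge\epsilon N$, then both $|y|^2$ and $N$ are $O(|x-x_0|)$. Thus $|P(z)|\le\Lambda e^{C\omega|x-x_0|}$, with $C$ independent of $D$. Choosing $D\ge(C+2)/\epsilon$, we eventually have

$$
|G(z)|\le e^{Ah'^2-\omega|x-x_0|}.\tag{B.3}
$$

Combining the two regions,

$$
\|G(\cdot\pm ih)\|\le e^{(1-\frac32\eta)\omega h+o(N\omega)}.
$$

The Fourier transform of $G(\cdot\pm ih)$ is $e^{\mp hk}\hat G(k)$. Let $G_>$ be the part of $G$ with frequencies $|k|>(1-\eta)\omega$. Plancherel's theorem gives

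$$
\|G_>\|+\|G_>'\|\le e^{-\eta\omega h/2+o(N\omega)}=o(1),\qquad\text{and hence}\qquad\|G'\|\le\omega\|G\|+o(1).\tag{B.4}
$$

**From integrals to sums over levels.** Let $\widetilde W=[N(u_1-3\epsilon),N(u_2+3\epsilon)]$, with its right end adjusted so that it is tiled by cells $I$ of length $\delta$. On each cell, define $d\tilde\nu=\delta\,d\nu/\nu(I)$.

For a smooth function $U$, let $U_c$ be the step function whose value $U_I$ on each cell is the Lebesgue mean of $U$. On $I$, we have $|U-U_c|\le\sqrt\delta\,\|U'\|_{L^2(I)}$. Step functions have equal norms for $\tilde\nu$ and for Lebesgue measure on $\widetilde W$. Therefore

$$
\|U-U_c\|_{\tilde\nu}\le\delta\|U'\|,\qquad\big|\,\|U\|_{\tilde\nu}-\|U\|_{L^2(\widetilde W)}\big|\le2\delta\|U'\|.\tag{B.5}
$$

Both $\gamma$ and, by (B.3), $G$ have norm $o(1)$ outside $\widetilde W$.

Let $F=(f-P)\gamma=f\gamma-G$, and take $\tau=\omega$. The Fourier transform of $f\gamma$ is a Gaussian centered at $-\omega$, with width $O(\sqrt\omega)$. By (B.4), the overlap of $f\gamma$ with $G$ is then $o(1)(1+\|G\|)$. It follows that

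$$
\|F\|^2\ge(1-o(1))(1+\|G\|^2),\qquad\|F'\|\le2\omega\,(1+\|G\|).
$$

Since $\omega\delta\to0$, Eq. (B.5) yields

$$
\|F\|_{\tilde\nu}^2\ge1-o(1).\tag{B.6}
$$

**Reconstruction of the thermal weight.** Let $w=\rho\,e^{-x}/\mathcal Z(1)$. By (D2), $d\mu=(1+o(1))\,w\,d\tilde\nu$ on $\widetilde W$, and $\mu(W)=(1+o(1))\int_Ww$. For $x'\in W$ and $x\in\widetilde W$, Taylor's theorem gives

$$
w(x)\ge w(x')\exp\big[g\,(x-x')-C'(x-x')^2/N\big],\qquad g=(\log w)'(x')=O(1).
$$

Set $B=2A-C'/N$, so that $B/2A\to1$. Completing the square, we obtain

$$
w(x)\sqrt{\frac B\pi}\,e^{-B(x-x')^2}\ge\sqrt{\frac B{2A}}\;w(x')\,\gamma(x)^2,\qquad x_0=x'+\frac{g}{4A}.
$$

This center is admissible, because $|x_0-x'|=O(N/\omega)$. The integral of the left side over $x'\in W$ is at most $w(x)$. Multiplying by $|f-P|^2$ and integrating against $\tilde\nu$, we find

$$
\|f-P\|_\mu^2\ge(1-o(1))\int_Wdx'\,w(x')\,\|F\|_{\tilde\nu}^2 ,\tag{B.7}
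$$

where $F$ depends on $x'$ through $x_0$. Eqs. (B.6) and (B.7) prove part (i).

**Later times.** Eqs. (B.1)–(B.5) and (B.7) do not use $\tau=\omega$, so only (B.6) needs to be replaced. Let $\nu_I$ be the normalized restriction of $\nu$ to a cell, and let $\langle f\rangle_I=\int f\,d\nu_I$.

If $\|G\|\ge3$, then (B.4), (B.5) and the triangle inequality eventually give $\|F\|_{\tilde\nu}\ge1$. If $\|G\|<3$, we may replace $G$ and $\gamma$ by $G_c$ and $\gamma_c$ at a cost $o(1)$ in norm. The best constant approximation to $f$ on a cell has mean squared error $1-|\langle f\rangle_I|^2$. Also, $\sum_I\delta\,\gamma_I^2=1+o(1)$. In both cases, therefore,

$$
\|F\|_{\tilde\nu}^2\ge1-o(1)-\sum_I\delta\,\gamma_I^2\,|\langle f\rangle_I|^2 .\tag{B.8}
$$

The right side no longer involves $P$. Using $1\le e^{1-\tau/\tau_0}$ on $[0,\tau_0]$, we have

$$
\frac1{\tau_0}\int_0^{\tau_0}|\langle f\rangle_I|^2\,d\tau\le e\iint\frac{d\nu_I(x)\,d\nu_I(\tilde x)}{1+\tau_0^2(x-\tilde x)^2}=O\Big(\frac{\delta'}{\delta}\Big)+O\Big(\frac1{(\tau_0\delta')^2}\Big)=o(1).
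$$

In the middle step, we split the integral at $|x-\tilde x|=\delta'$ and used (D2) at the scale $\delta'$.

The last term of (B.8) thus has mean $o(1)$ when averaged over $\tau\in[0,\tau_0]$ and over $x'\in W$ with weight $w$. By Markov's inequality, its average over $x'$ is $o(1)$ outside a set of times of length $o(\tau_0)$. Inserting (B.8) into (B.7) proves part (ii). $\square$
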